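\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\F}{\mathcal{F}_\lambda}

\begin{document}

\title{\textbf{A SHORT PROOF OF LOCAL MINIMISATION AND GENERIC REGULARITY FOR MIN-MAX CMC HYPERSURFACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent On a closed manifold of dimension at least $3$ with positive Ricci curvature, we show by an elementary argument that mountain pass solutions of the Allen--Cahn equation with constant forcing term minimise the energy in all balls of a fixed radius, independent of $\eps$. The limiting constant mean curvature hypersurface is therefore locally minimising around every point. This gives a short proof of the theorems of Bellettini and Marshall-Stevens on the isolated singularities of this hypersurface and on generic regularity in dimension $8$. Embeddedness and multiplicity one are obtained as conclusions, and the regularity theory for stable varifolds is not used.
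\end{abstract}

\tableofcontents

\section{Introduction}

Bellettini and Wickramasekera \cite{BW} construct hypersurfaces of constant mean curvature as limits of mountain pass solutions of the Allen--Cahn equation. From ambient dimension $8$ onwards these limits may be singular. Bellettini and Marshall-Stevens \cite{BMS} showed that, in positive Ricci curvature, the simplest singularities disappear after a small change of metric. We give a new proof of their results, beginning with the following two.

\begin{thm}\label{thm:eight}
Fix $\lambda\in\mathbb{R}$ and a closed smooth $8$-manifold $N$. Among the smooth metrics of positive Ricci curvature on $N$, those admitting a smooth closed embedded hypersurface of constant mean curvature $\lambda$ contain an open dense set.
\end{thm}

\begin{thm}\label{thm:dense}
Fix $\lambda\in\mathbb{R}$ and a closed smooth manifold $N$ of dimension $n+1\geq3$. A dense set of the smooth metrics of positive Ricci curvature on $N$ admit a closed embedded hypersurface of constant mean curvature $\lambda$ whose singular set is closed, has Hausdorff dimension at most $n-7$, and contains no point with a regular tangent cone.
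\end{thm}

The closest earlier work is as follows:
\begin{itemize}
\item Smale \cite{Smale} used the Hardt--Simon theorem \cite{HS} to remove singularities of homological area-minimisers in dimension $8$. Chodosh, Liokumovich and Spolaor \cite{CLS} proved Theorem \ref{thm:eight} for $\lambda=0$, and Li and Wang \cite{LW} removed the curvature assumption in that case.
\item In positive Ricci curvature, Bellettini \cite{Bel} proved that the Allen--Cahn limit has multiplicity one when $\lambda=0$. Bellettini and Workman \cite{BWo} proved that it is embedded and has no minimal part when $\lambda\neq0$. The proof in \cite{BMS} starts from these results.
\item For $\lambda=0$, Caniato, Gaudet, Sarnataro, Schulze and Talipov \cite{CGSST} recently proved that the min-max hypersurface minimises near its whole singular set, and deduced generic existence up to dimension $11$. They also start from the known regularity and multiplicity one, and they use the interpolation results of \cite{CLS}.
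\end{itemize}

The main work in \cite{BMS} is to show that the min-max hypersurface minimises
\[
\F(G)=\Per(G)-\lambda|G|
\]
near each isolated singularity. We prove this near every point.

\begin{thm}\label{thm:local}
Let $(N,g)$ be closed, of dimension $n+1\geq3$, with $\Ric_g>0$, and let $\lambda\in\mathbb{R}$. There is $r_0>0$ with the following property. Every limit produced by the one-parameter Allen--Cahn min-max of \cite{BW}, with prescribing function $\lambda$, is the multiplicity one boundary $M\neq\emptyset$ of a Caccioppoli set $E$, and for all $p\in N$ and $r<r_0$,
\[
\F(E)\leq\F(G)\quad\text{for every Caccioppoli set $G$ with } G\setminus B_r(p)=E\setminus B_r(p).
\]
Outside a closed set of Hausdorff dimension at most $n-7$, $M$ is smoothly embedded with constant mean curvature $\lambda$. All tangent cones of $M$ are area-minimising.
\end{thm}

The simplification comes from proving minimality \emph{before} passing to the limit. The notation in the next statement is explained in Subsection \ref{sub:minmax}.

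\begin{thm}\label{thm:AC}
For $(N,g)$ and $\lambda$ as in Theorem \ref{thm:local}, there are $r_0,\eps_0>0$ with the following property. If $\eps<\eps_0$ and $u$ is a critical point of $J_\eps$ at the mountain pass level $c_\eps$, then $J_\eps(u)\leq J_\eps(w)$ for every $w\in W^{1,2}(N)$ that agrees with $u$ outside a ball of radius $r_0$.
\end{thm}

\subsection{Notation}

\begin{itemize}
\item $(N^{n+1},g)$ is closed and connected, $n\geq2$ and $\Ric_g>0$. We write $|G|$ for volume and $\Per(G;O)$ for perimeter in $O$.
\item The mean curvature of $\partial G$ is taken with respect to the normal $\nu$ pointing into $G$. Passing to complements, and replacing $u$ by $-u$ and $W(t)$ by $W(-t)$ below, reverses the sign of $\lambda$. We therefore assume $\lambda\geq0$.
\item A tangent cone is \emph{regular} if it has multiplicity one and its singular set is $\{0\}$.
\item $\vee$ and $\wedge$ denote the pointwise maximum and minimum. These operations are continuous on $W^{1,2}(N)$. All paths are continuous in $W^{1,2}(N)$.
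\item Constants $C$, and the meaning of ``$\eps$ small'', depend only on $(N,g)$, $\lambda$ and $W$.
\end{itemize}

\subsection{Allen--Cahn min-max}\label{sub:minmax}

Let $W\geq0$ be a $C^2$ double well potential: it vanishes only at $\pm1$, $W''(\pm1)>0$, $tW'(t)>0$ for $|t|>1$, and $W''$ lies between two positive constants outside $[-2,2]$. Put $\sigma=\int_{-1}^1\sqrt{W/2}$. The \emph{energy measure} and the \emph{energy} of $v\in W^{1,2}(N)$ are
\[
\mu_v=\frac1{2\sigma}\Big(\frac\eps2|\nabla v|^2+\frac{W(v)}\eps\Big)\,d\mathrm{vol},\qquad J(v)=J_\eps(v)=\mu_v(N)-\frac\lambda2\int_Nv .
\]
Let $V(t)=W(t)-\eps\sigma\lambda t+k_\eps$, with the constant $k_\eps$ chosen so that $\min V=0$. Then $|V-W|\leq C\eps$ on $[-2,2]$, and the critical points of $J$ are the solutions of
\begin{equation}\label{eq:AC}
\eps^2\Delta v=V'(v).
\end{equation}
For small $\eps$, the only zeros of $V'$ in a fixed neighbourhood of $\pm1$ are $a\in[-1,-1+C\eps]$ and $b\in[1,1+C\eps]$. Moreover $V'<0$ below $a$ and $V'>0$ above $b$. Hence truncation to $[a,b]$ does not increase $J$, and critical points take values in $[a,b]$.

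The min-max of \cite{BW} (of \cite{Gua} when $\lambda=0$) applies the mountain pass lemma to obtain a critical point $u_\eps$ with
\[
J(u_\eps)=c_\eps:=\inf\Big\{\max_\gamma J\ :\ \gamma\text{ is a path from the constant $a$ to the constant $b$}\Big\}.
\]
It then takes the limit of $\mu_{u_\eps}$ along a sequence $\eps\to0$. The existence of $u_\eps$ is all that we take from these papers. We also use the Modica--Mortola theorem \cite{Mod87}, for sequences $\eps\to0$:
\begin{itemize}
\item[(M1)] If $\mu_{v_\eps}(N)$ is bounded, then along a subsequence $v_\eps\to2\chi_G-1$ in $L^1$ for a Caccioppoli set $G$, and $\Per(G;O)\leq\liminf\mu_{v_\eps}(O)$ for every open set $O$.
\item[(M2)] For every Caccioppoli set $G$ there are $w_\eps\in W^{1,2}(N)$ with $|w_\eps|\leq1$, $w_\eps\to2\chi_G-1$ in $L^1$, and $\mu_{w_\eps}\to\Per(G;\cdot)$ weakly.
\end{itemize}

\subsection{Strategy}

The proof of Theorem \ref{thm:AC} has three steps. Write $u=u_\eps$ and fix a small ball $B$.
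\begin{enumerate}
\item \textbf{Descent.} Between two ordered solutions, every component of a sublevel set of $J$ contains a stable solution. Stable solutions on $N$ are constant. So a function above $u$ with energy less than $c_\eps$ can be joined to $b$ below the level $c_\eps$, and likewise for functions below $u$ and the constant $a$.
\item \textbf{Freezing the ball.} Among the functions that equal $u$ on $B$ and are stable solutions outside it, take the nearest ones $u^-\leq u\leq u^+$. They are joined through $u$ with arbitrarily little excess over $c_\eps$. A small ball has small capacity, so stability forces their energies to lie well below $c_\eps$.
\item \textbf{The path.} If $u$ could be improved in $B$, inserting the improvement would lower the whole path from $u^-$ to $u^+$ below $c_\eps$. At the two ends there is enough spare energy to fill $B$ with $a$ and $b$ respectively. Step 1 then completes a path that contradicts the definition of $c_\eps$.
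\end{enumerate}

\subsection{Structure and remarks}

Section \ref{sec:surgery} contains the surgery, which is needed only for Theorems \ref{thm:eight} and \ref{thm:dense}. Sections \ref{sec:bounds}--\ref{sec:path} prove Theorem \ref{thm:AC} and do not depend on it. Section \ref{sec:proofs} deduces Theorems \ref{thm:eight}--\ref{thm:local}.

\begin{rem}
Combining an improvement inside a ball with a deformation outside it is the scheme of \cite{CLS} and \cite{BMS}. Descending from barriers to the stable constants appears, through the parabolic flow, in \cite{Bel,BW}; see also \cite{CGGM} on least energy unstable solutions. The new ingredient is Step 2. In \cite{CLS,BMS,CGSST} the outer deformation is built on the limit hypersurface, whose regularity and multiplicity must therefore be known beforehand. Step 2 needs no hypersurface. This removes the regularity theory of \cite{BW} and the results of \cite{Bel,BWo} from the proof. It also removes the analysis of the distance function and its cut locus, the smoothing of Caccioppoli sets and the explicit energy expansions of \cite{BMS}.
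\end{rem}

\section{Surgery at singularities with regular tangent cone}\label{sec:surgery}

The method of this section is not new. The approximation follows Hardt and Simon \cite{HS} and Bellettini and Leskas \cite{BL}, the Jacobi field argument follows Simon \cite{Sim87}, and the gluing follows \cite{Smale,CLS,BMS}. We include a proof because \cite{BL} is set in Euclidean space.

We use four classical facts about sets $G$ that minimise $\Per(G)-\int_Gh$ in an open set, for a smooth metric and a smooth function $h$. For the first two see \cite[Part III]{Mag} and, in manifolds, \cite{Mor}.
\begin{itemize}
\item[(F1)] $G$ may be taken open, with $\partial G=\overline{\partial^*G}$. This boundary is smoothly embedded with mean curvature $h$ outside a closed set of dimension at most $n-7$. Its blow-ups are perimeter-minimising cones. If one of them lies in a half-space, the point is regular. When $n=7$, all singular points are isolated and have regular tangent cones.
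\item[(F2)] If the metrics and the functions $h$ converge smoothly, a sequence of minimisers subconverges in $L^1_{\mathrm{loc}}$ to a minimiser. The boundaries converge as varifolds and locally in the Hausdorff sense. Near each regular point of the limit they converge smoothly, as single graphs.
\item[(F3)] (Simon \cite[Theorem 5]{Sim83}.) If one tangent cone at $p$ is regular, then it is the only one. The point $p$ is then an isolated singularity, and near $p$ the boundary is a graph over the cone whose scale-invariant $C^2$ norm tends to zero at $p$.
\item[(F4)] (Hardt--Simon \cite[Theorem 2.1]{HS}.) Let $A\subset\mathbb{R}^{n+1}$ be an open perimeter-minimising cone with $\partial A$ regular. A non-empty perimeter minimiser in $\mathbb{R}^{n+1}$ that is contained in $A$ either equals $A$ or has a smooth boundary contained in $A$.
\end{itemize}

\begin{prop}\label{prop:surgery}
Suppose that $E$ minimises $\F$ in a ball about $p$, and that $M=\partial E$ has a regular tangent cone $\mathbf{C}=\partial A$ at $p$. Write $B_s=B_s(p)$. For every sufficiently small $r$ there are open sets $E_j$ with $E_j\triangle E\Subset B_r$ and functions $\varphi_j\in C_c^\infty(B_r)$ such that:
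\begin{itemize}
\item $\partial E_j\cap B_r$ is smooth, with mean curvature $\lambda$ in the metric $e^{2\varphi_j}g$;
\item $\varphi_j\to0$ smoothly and $\Per(E_j;B_r)\to\Per(E;B_r)$.
\end{itemize}
\end{prop}

\begin{proof}
The link of $\mathbf{C}$ is connected, because closed minimal hypersurfaces of a round sphere intersect. By (F3) we may take $r$ so small that $E$ minimises in $B_{2r}$ and $M_s=(M\cap B_s)\setminus\{p\}$ is smooth and connected for all $s\leq2r$. We will twice use the following observation.
\begin{itemize}
\item[$(*)$] Let $G\subset E$ minimise $\F(G)+\int_Gh$ in $B_s$, where $h\geq0$. Then either $\partial G$ misses $M_s$, or $G=E$ near every point of $M_s$.
\end{itemize}
Indeed, at a contact point the blow-ups of $G$ lie in a half-space, so $\partial G$ is smooth there, with mean curvature at most $\lambda$. By the strong maximum principle the contact set is open in $M_s$, and it is also closed.

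Fix $0\leq h\in C_c^\infty(B_r\setminus\overline{B_{r/2}})$, positive somewhere on $M$. Let $G_j$ minimise $\F(G)+j^{-1}\int_Gh$ among sets equal to $E$ outside $B_r$. We have
\[
\F(G\cap E)\leq\F(G)+\F(E)-\F(G\cup E)\leq\F(G)
\]
for every such $G$, so we may take $G_j\subset E$.

\medskip\noindent\textit{Step 1: $G_j\to E$.} Any subsequential limit $G\subset E$ equals $E$ outside $B_r$ and has $\F(G)\leq\F(E)$. So it minimises $\F$ in $B_{2r}$, and by $(*)$ it equals $E$ near $M_{2r}$. Hence
\[
0\geq\F(G)-\F(E)=\Per(E\setminus G)+\lambda|E\setminus G|,
\]
and $G=E$.

\medskip\noindent\textit{Step 2: $p\notin\partial G_j$.} Where $h>0$ the two mean curvatures differ, so $\partial G_j$ misses $M_r$ by $(*)$. Suppose that $p\in\partial G_j$. By (F4), every blow-up of $G_j$ at $p$ equals $A$. By (F2), $\partial G_j$ is then, near $p$, the normal graph over $M$ of a function $f>0$ whose scale-invariant $C^k$ norms tend to zero at $p$. Both hypersurfaces have mean curvature $\lambda$ there. So $f$ solves a linear elliptic equation whose rescalings about $p$ converge to the Jacobi equation of $\mathbf{C}$.

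Let $m(s)=\min_{M\cap\partial B_s}f$. As $m>0$ and $m(s)\to0$, there are $s_k\to0$ with $m(s_k/2)\leq m(s_k)$. By the Harnack inequality, $f(s_k\,\cdot)/m(s_k)$ subconverges to a function $\xi>0$ on $\mathbf{C}\setminus\{0\}$ with
\[
\Delta\xi=-|\mathrm{II}_{\mathbf{C}}|^2\xi\leq0,\qquad\min_{|x|=1/2}\xi\leq\min_{|x|=1}\xi=1 .
\]
The function $|x|^{2-n}$ is harmonic on $\mathbf{C}\setminus\{0\}$. Applying the minimum principle to $\xi+t|x|^{2-n}$ and letting $t\downarrow0$ gives $\xi\geq1$ for $0<|x|\leq1$. Thus $\xi$ has an interior minimum and is constant there. This forces $\mathrm{II}_{\mathbf{C}}=0$, a contradiction.

\medskip\noindent\textit{Step 3: $\partial G_j$ is smooth in $B_{r/2}$ for large $j$.} Otherwise, along a subsequence, there are singular points $x_j\in\partial G_j\cap B_{r/2}$. We have $x_j\to p$ by (F2) and $x_j\neq p$ by Step 2. Dilate about $p$ so that $x_j$ lies at distance one. The sets $G_j$ subconverge to a perimeter minimiser contained in $A$, and the points $x_j$ to a point of its boundary on the unit sphere. This point is regular by (F4), so $x_j$ is regular for large $j$ by (F2), a contradiction.

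\medskip\noindent\textit{Step 4: gluing.} In $B_{r/2}\setminus B_{r/8}$, the boundary $\partial G_j$ is the normal graph over $M$ of a function tending smoothly to zero. Multiply this function by a fixed cutoff equal to $1$ in $B_{r/4}$ and $0$ outside $B_{r/3}$. This gives sets $E_j$, equal to $G_j$ in $B_{r/5}$ and to $E$ outside $B_{2r/5}$, whose boundaries are smooth in $B_r$. Their perimeters converge by (F2). If $H_j$ is the mean curvature of $\partial E_j$, then $H_j-\lambda$ is supported in the gluing region and tends smoothly to zero.

That part of $\partial E_j$ has a tubular neighbourhood of width independent of $j$. On it let $t$ be the signed distance, with $\partial_t=\nu$, and let $\pi$ be the nearest point projection. Set
\[
\varphi_j=\tfrac1n\,t\,\chi(t)\,(H_j-\lambda)\circ\pi ,
\]
where $\chi$ is a fixed cutoff of small support, equal to $1$ near $0$. Then $\varphi_j\to0$ smoothly. The mean curvature in a metric $e^{2\varphi}g$ is
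\begin{equation}\label{eq:conformal}
e^{-\varphi}(H-n\,\partial_\nu\varphi),
\end{equation}
and for $\partial E_j\cap B_r$ and $\varphi=\varphi_j$ this equals $\lambda$.
\end{proof}

\section{Energy bounds}\label{sec:bounds}

In Sections \ref{sec:bounds}--\ref{sec:path}, $\eps$ is small and $u$ is a critical point with $J(u)=c_\eps$.

\subsection{Filling a ball}

For $x\in N$ and $s\geq0$ define
\[
\psi^+_{x,s}=a+(b-a)\Big(0\vee\frac{s-\dist(x,\cdot)}\eps\wedge1\Big),\qquad\psi^-_{x,s}=a+b-\psi^+_{x,s}.
\]
Thus $\psi^+_{x,s}$ equals $b$ on $B_{s-\eps}(x)$ and $a$ outside $B_s(x)$, and $\psi^-_{x,s}$ does the opposite. Both are paths in the parameter $s$. By Bishop's inequality, the shell between these balls has volume at most $C\eps s^n$. Since $W(a),W(b)\leq C\eps^2$, we obtain
\begin{equation}\label{eq:psi}
\mu_{\psi^\pm_{x,s}}(B_s(x))\leq Cs^n .
\end{equation}
At almost every point, the energy density of a maximum or minimum of two functions is that of one of them. Hence, if $a\leq v\leq b$,
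\begin{equation}\label{eq:fill}
J(v\vee\psi^+_{x,s})\leq J(v)+Cs^n,\qquad J(v\wedge\psi^-_{x,s})\leq J(v)+Cs^n .
\end{equation}

\begin{lem}\label{lem:width}
There is $\eta>0$, independent of $\eps$, such that $\frac\lambda2|N|+\eta\leq c_\eps\leq C$.
\end{lem}

\begin{proof}
The path $s\mapsto\psi^+_{x,s}$ gives the upper bound. By the isoperimetric inequality, there are a small $\theta>0$ and $\eta>0$ such that $\Per(G)\geq\lambda\theta+2\eta$ whenever $|G|=\theta$. Every path from $a$ to $b$ contains a function $v$ with $\int_Nv=2\theta-|N|$. By (M1), all such functions have $\mu_v(N)\geq\lambda\theta+\eta$ once $\eps$ is small. This says that $J(v)\geq\frac\lambda2|N|+\eta$.
\end{proof}

In particular $\mu_u(N)\leq C$. Since $J(a),J(b)\leq\frac\lambda2|N|+C\eps$, the function $u$ is neither $a$ nor $b$. So $a<u<b$ by the strong maximum principle.

\subsection{Energy growth}

Bounded solutions of \eqref{eq:AC} lie in $W^{3,q}_{\mathrm{loc}}$ for all $q<\infty$, and satisfy the Bochner identity
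\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\nabla v|^2=|\nabla^2v|^2+\Ric(\nabla v,\nabla v)+\eps^{-2}W''(v)|\nabla v|^2 .
\end{equation}
The next lemma is the standard consequence of Modica's gradient bound \cite{Mod85}; compare \cite{HT}.

\begin{lem}\label{lem:growth}
$\mu_u(B_s(x))\leq Cs^n$ for all $x\in N$ and $s>0$.
\end{lem}

\begin{proof}
Let $P=\frac{\eps^2}2|\nabla u|^2-V(u)$. By \eqref{eq:bochner},
\[
\Delta P=\eps^2|\nabla^2u|^2-\eps^{-2}V'(u)^2+\eps^2\Ric(\nabla u,\nabla u).
\]
The right-hand side is H\"older continuous, so $P\in C^2$. At a positive maximum of $P$ we would have $\nabla u\neq0$, and $\nabla P=0$ would make $\eps^{-2}V'(u)$ an eigenvalue of $\nabla^2u$. Then $\Delta P>0$, which is impossible. Hence $P\leq0$.

Put $e=\frac\eps2|\nabla u|^2+\eps^{-1}V(u)$, so that $\eps|\nabla u|^2\leq e$. The tensor $S=e\,g-\eps\,du\otimes du$ is divergence free by \eqref{eq:AC}. It satisfies $0\leq S\leq e\,g$ and $\mathrm{tr}\,S\geq ne$. Let $\rho=\dist(x,\cdot)$ and $I(s)=\int_{B_s(x)}e$. For $s$ below a fixed radius we have $\nabla^2(\rho^2/2)\geq(1-Cs)g$ on $B_s(x)$, so
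\[
n(1-Cs)I(s)\leq\int_{B_s(x)}\big\langle S,\nabla^2(\rho^2/2)\big\rangle=s\int_{\partial B_s(x)}S(\nabla\rho,\nabla\rho)\leq sI'(s).
\]
Integrating and using $\int_Ne\leq C$ gives $I(s)\leq Cs^n$ for all $s$. The lemma follows because $|V-W|\leq C\eps$ on $[a,b]$.
\end{proof}

\section{Stable solutions between barriers}\label{sec:stable}

Let $\Omega$ be either $N$ or $N\setminus\overline{B_r(p)}$, where $r$ is small, so that $\Omega$ is smooth and connected. A \emph{solution in $\Omega$} is a function $v\in W^{1,2}(N)$ with values in $[a,b]$ that solves \eqref{eq:AC} in $\Omega$. It is \emph{stable} if
\[
\int|\nabla\zeta|^2+\eps^{-2}W''(v)\zeta^2\geq0
\]
for all Lipschitz $\zeta$ with compact support in $\Omega$. Take $\zeta=\phi|\nabla v|$, integrate \eqref{eq:bochner} against $\phi^2$, and use $|\nabla|\nabla v||\leq|\nabla^2v|$. This gives the familiar inequality (compare \cite{Jim,SZ})
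\begin{equation}\label{eq:stable}
\int\Ric(\nabla v,\nabla v)\,\phi^2\leq\int|\nabla v|^2|\nabla\phi|^2
\end{equation}
for stable $v$ and Lipschitz $\phi$ with compact support in $\Omega$.

\subsection{Descent}

For solutions $\alpha\leq u\leq\beta$ in $\Omega$, consider the closed convex set
\[
[\alpha,\beta]_\Omega=\{v\in W^{1,2}(N):\ \alpha\leq v\leq\beta,\ \ v=u\text{ on }N\setminus\Omega\}.
\]
The following is a variant of the method of sub- and supersolutions.

\begin{lem}\label{lem:descent}
Suppose that $\alpha\not\equiv\beta$ in $\Omega$, and let $\ell\in\mathbb{R}$. Every path component of $[\alpha,\beta]_\Omega\cap\{J<\ell\}$ contains a stable solution in $\Omega$.
\end{lem}

\begin{proof}
Let $v_k$ be a minimising sequence for $J$ in the component. A subsequence converges, weakly in $W^{1,2}$ and strongly in $L^2$, to some $v\in[\alpha,\beta]_\Omega$ with $J(v)\leq\lim J(v_k)<\ell$. The Dirichlet integral is convex, and the other terms of $J$ vary by $o(1)$ along the segment from $v_k$ to $v$. So $J<\ell$ on this segment for large $k$. Thus $v$ lies in the component and minimises $J$ there. The component is relatively open, so $v$ is a local minimiser of $J$ in $[\alpha,\beta]_\Omega$.

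Choose $L>0$ such that $Lt-V'(t)$ is increasing on $[a,b]$. Let $\tilde v$ equal $u$ outside $\Omega$ and solve the linear equation
\[
-\eps^2\Delta\tilde v+L\tilde v=Lv-V'(v)\quad\text{in }\Omega .
\]
By the maximum principle, $\tilde v\in[\alpha,\beta]_\Omega$. The derivative of $J$ at $v$ in the direction $\tilde v-v$ is
\[
-\frac1{2\sigma\eps}\int\eps^2|\nabla(\tilde v-v)|^2+L(\tilde v-v)^2 .
\]
It must be non-negative, so $\tilde v=v$ and $v$ is a solution in $\Omega$.

By the strong maximum principle, either $v<\beta$ throughout $\Omega$, or $v=\beta>\alpha$ throughout $\Omega$. Let $\zeta$ be Lipschitz with compact support in $\Omega$. For small $t>0$, one of $v\pm t|\zeta|$ belongs to $[\alpha,\beta]_\Omega$. So the second variation is non-negative on $|\zeta|$, and it takes the same value on $\zeta$.
\end{proof}

\begin{lem}\label{lem:basin}
Let $J(v)<c_\eps$. If $u\leq v\leq b$, then $v$ is joined to $b$ by a path in $\{J<c_\eps\}$. If $a\leq v\leq u$, then $v$ is joined to $a$ by such a path.
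\end{lem}

\begin{proof}
In the first case, Lemma \ref{lem:descent} joins $v$ in $\{J<c_\eps\}$ to a stable solution in $[u,b]_N$. By \eqref{eq:stable} with $\phi=1$, this solution is a constant $t$, and $V'(t)=0$. The bound $J(t)<c_\eps\leq C$ gives $W(t)\leq C\eps$, so $t$ is $a$ or $b$. As $t\geq u>a$, we have $t=b$. The second case is the same.
\end{proof}

\subsection{Freezing a ball}

\begin{prop}\label{prop:freeze}
Let $p\in N$, let $r$ be small and let $\eps\leq r$. There are functions $a\leq u^-\leq u\leq u^+\leq b$ in $W^{1,2}(N)$, equal to $u$ on $B_r(p)$, such that:
\begin{itemize}
\item[(i)] for every $\tau>0$, $u^-$ is joined to $u^+$ in $\{J<c_\eps+\tau\}$ by a path of functions equal to $u$ on $B_r(p)$;
\item[(ii)] $J(u^\pm)\leq\frac\lambda2|N|+C/|\log r|$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega=N\setminus\overline{B_r(p)}$. We construct $u^+$. The construction of $u^-$ is the same, with the order reversed and $\psi^+$ in place of $\psi^-$.

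\medskip\noindent\textit{Step 1: the nearest stable solution.} By Lemma \ref{lem:descent}, $[u,b]_\Omega$ contains stable solutions in $\Omega$. They form a bounded set in $W^{1,2}$, since $v-u$ vanishes on $\partial\Omega$ and has uniformly bounded Laplacian in $\Omega$. Both the equation and stability pass to weak limits, by Rellich's theorem and dominated convergence. We may therefore choose one of them, $v=u^+$, with least integral.

Then $v$ is the only stable solution in $[u,v]_\Omega$. By Lemma \ref{lem:descent} (or trivially, if $v=u$), every non-empty set $[u,v]_\Omega\cap\{J<\ell\}$ is path connected and contains $v$. Taking $\ell=c_\eps+\tau$ joins $u$ to $v$, which gives (i). Letting $\ell$ vary shows that
\begin{equation}\label{eq:onesided}
v\text{ minimises $J$ in }[u,v]_\Omega .
\end{equation}

\noindent\textit{Step 2: energy growth.} Let $x\in N$ and $s\geq\eps$. The function $u\vee(v\wedge\psi^-_{x,2s})$ belongs to $[u,v]_\Omega$. It equals $u$ on $B_s(x)$ and $v$ outside $B_{2s}(x)$. By \eqref{eq:onesided}, \eqref{eq:psi} and Lemma \ref{lem:growth},
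\begin{equation}\label{eq:vgrowth}
\mu_v(B_s(x))\leq\mu_u(B_{2s}(x))+\mu_{\psi^-_{x,2s}}(B_{2s}(x))+C|B_{2s}(x)|\leq Cs^n .
\end{equation}

\noindent\textit{Step 3: the gradient term.} Write $\delta=1/|\log r|$, so that $\eps\leq r\leq\delta$. Let $\phi$ be the logarithmic cutoff equal to $0$ on $B_{2r}(p)$ and $1$ outside $B_{\sqrt r}(p)$. It satisfies $|\nabla\phi|\leq C\delta/\dist(p,\cdot)$. Since $n\geq2$, \eqref{eq:vgrowth} shows that each of the at most $C/\delta$ dyadic annuli between these balls contributes at most $C\delta^2$ to $\int|\nabla\phi|^2d\mu_v$. It also gives $\mu_v(B_{\sqrt r}(p))\leq C\delta$. So \eqref{eq:stable} and $\Ric_g>0$ yield
\begin{equation}\label{eq:gradient}
\int_N\eps|\nabla v|^2\leq C\delta .
\end{equation}

\noindent\textit{Step 4: the potential term.} The wells are non-degenerate, so for a small fixed $\kappa>0$ we have
\[
W\leq C\big((W')^2+f^2\big)\quad\text{on }[-2,2],\qquad\text{where } f(t)=(1-\kappa-|t|)\vee0 .
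\]
We estimate the two terms in turn. Testing \eqref{eq:AC} with $\phi^2V'(v)$ gives
\[
\frac1\eps\int\phi^2V'(v)^2\leq C\int\eps|\nabla v|^2+C\eps\int|\nabla\phi|^2\leq C\delta .
\]
The same bound holds with $W'=V'+\eps\sigma\lambda$ in place of $V'$.

Where $f(v)\neq0$, $W(v)$ is bounded below by a positive constant. By \eqref{eq:vgrowth}, this set occupies volume at most $C\eps(K\eps)^n$ in any ball $B$ of radius $K\eps$, for $K\geq1$. For a large fixed $K$ this is at most $|B|/2$. The Poincar\'e inequality then gives $\int_Bf(v)^2\leq C\eps^2\int_B|\nabla v|^2$. Averaging over the centre of $B$ and using \eqref{eq:gradient}, we get $\eps^{-1}\int_Nf(v)^2\leq C\delta$.

Hence $\eps^{-1}\int\phi^2W(v)\leq C\delta$. Together with \eqref{eq:gradient} and $\mu_v(B_{\sqrt r}(p))\leq C\delta$, this gives $\mu_v(N)\leq C\delta$. Since $v\geq-1$, (ii) follows.
\end{proof}

\section{Construction of the path}\label{sec:path}

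\begin{proof}[Proof of Theorem \ref{thm:AC}]
By Proposition \ref{prop:freeze}(ii) and Lemma \ref{lem:width}, we can fix $r=r_0$, independent of $p$ and of the small $\eps\leq r_0$, such that
\begin{equation}\label{eq:room}
J(u^\pm)+C(2r)^n<c_\eps ,
\end{equation}
where $C$ is the constant in \eqref{eq:fill}.

Suppose that $w=u$ outside $B=B_r(p)$ and $J(w)=c_\eps-\tau$ with $\tau>0$. After truncating, and increasing $\tau$ accordingly, we may assume $a\leq w\leq b$. For a function $v$ equal to $u$ on $B$, put $Tv=v+w-u$. This equals $w$ on $B$ and $v$ elsewhere, so
\[
J(Tv)=J(v)-\tau .
\]
We now have the following paths, all in $\{J<c_\eps\}$:
\begin{itemize}
\item From $Tu^-$ to $Tu^+$: the image under $T$ of the path in Proposition \ref{prop:freeze}(i).
\item From $Tu^+$ to $b$: first follow $Tu^+\vee\psi^+_{p,s}$ for $0\leq s\leq2r$, which stays below $c_\eps$ by \eqref{eq:fill} and \eqref{eq:room}. Its endpoint equals $b$ on $B$ and is at least $u^+$ elsewhere, so it lies above $u$. Lemma \ref{lem:basin} joins it to $b$.
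\item From $Tu^-$ to $a$: follow $Tu^-\wedge\psi^-_{p,s}$ for $0\leq s\leq2r$, and apply Lemma \ref{lem:basin} in the same way.
\end{itemize}
Together they form a path from $a$ to $b$ on which $\max J<c_\eps$. This contradicts the definition of $c_\eps$.
\end{proof}

\section{Proof of Theorems \ref{thm:eight}, \ref{thm:dense} \& \ref{thm:local}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:local}}

It remains to pass to the limit, which is standard for local minimisers; compare \cite{HT}.

\begin{proof}
Since $\mu_{u_\eps}(N)\leq C$, (M1) gives a subsequence along which $u_\eps\to2\chi_E-1$ in $L^1$ and $\mu_{u_\eps}\to\mu\geq\Per(E;\cdot)$. Let $G=E$ outside $B_r=B_r(p)$, where $r<r_0$, and take $w_\eps$ from (M2). Choose $r<s<s'<r_0$ with $\Per(E;\partial B_s)=0$.

The annulus $B_{s'}\setminus B_s$ contains about $(s'-s)/\eps$ disjoint concentric shells of width $\eps$, and $u_\eps-w_\eps\to0$ in $L^1$ on it. By averaging, there is such a shell $A_\eps$ with
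\[
\mu_{u_\eps}(A_\eps)+\mu_{w_\eps}(A_\eps)+\frac1\eps\int_{A_\eps}|u_\eps-w_\eps|\to0 .
\]
Let $z_\eps$ equal $w_\eps$ in the ball enclosed by the shell, equal $u_\eps$ beyond the shell, and interpolate linearly in the radius across it. On $A_\eps$,
\[
|\nabla z_\eps|\leq|\nabla u_\eps|+|\nabla w_\eps|+\eps^{-1}|u_\eps-w_\eps|,\qquad W(z_\eps)\leq W(u_\eps)+C|u_\eps-w_\eps| ,
\]
so $\mu_{z_\eps}(A_\eps)\to0$. By Theorem \ref{thm:AC} we have $J(u_\eps)\leq J(z_\eps)$, and therefore
\[
\mu_{u_\eps}(B_s)-\lambda|E|\leq\mu_{w_\eps}(B_{s'})-\lambda|G|+o(1).
\]
Letting $\eps\to0$ and then $s'\downarrow s$ gives
\[
\mu(B_s)-\lambda|E|\leq\Per(G;B_s)-\lambda|G| .
\]
As $\mu\geq\Per(E;\cdot)$, this proves $\F(E)\leq\F(G)$. The choice $G=E$, for all $p$, proves $\mu=\Per(E;\cdot)$. So the limit is $\partial^*E$ with multiplicity one and has no other part.

By Lemma \ref{lem:width}, $\F(E)=\lim c_\eps-\frac\lambda2|N|\geq\eta$. Since $\F(\emptyset)=0$ and $\F(N)\leq0$, the boundary $M=\partial E$ is non-empty. The statements on regularity and tangent cones are (F1).
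\end{proof}

\subsection{Proof of Theorems \ref{thm:eight} \& \ref{thm:dense}}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix $g$ with $\Ric_g>0$, an integer $k\geq2$ and $\delta>0$. Let $M=\partial E$ be given by Theorem \ref{thm:local}. By (F3), the singular points with regular tangent cone are isolated in $\Sing(M)$. List them as $p_1,p_2,\dots$, and let $Z$ be the closed set of remaining singular points. Put
\[
d_i=\min\{1,\dist(p_i,\Sing(M)\setminus\{p_i\})\}.
\]
Apply Proposition \ref{prop:surgery} in balls $B_{r_i}(p_i)$ with $r_i\leq2^{-i-2}d_i^2$. These balls have disjoint closures and accumulate only at $Z$. We can arrange that the $i$th conformal factor satisfies $\|\varphi_i\|_{C^{k+i}}\leq2^{-i}\delta$. We can also arrange that the new boundary has area at most $Cr_i^n$ in the $i$th ball, as $M$ does by Lemma \ref{lem:growth}.

Then $\varphi=\sum\varphi_i$ is smooth and $\|\varphi\|_{C^k}\leq\delta$, so $e^{2\varphi}g$ has positive Ricci curvature for small $\delta$. In this metric the modified boundary $M'$ is smoothly embedded, with mean curvature $\lambda$, outside $Z$.

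It remains to check that no regular tangent cone has been created at a point $q\in Z$. If $B_{r_i}(p_i)$ meets $B_s(q)$, then $d_i\leq s+r_i$. Hence $d_i\leq2s$ and $r_i\leq2^{-i}s^2$. So in $B_s(q)$ the hypersurfaces $M$ and $M'$ differ by area $O(s^{2n})=o(s^n)$. They therefore have the same tangent cones at $q$, and none of these is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Let $\mathcal{G}$ be the set of metrics of positive Ricci curvature admitting a smooth, closed, embedded, two-sided hypersurface of mean curvature $\lambda$ whose Jacobi operator $\mathcal{L}=\Delta+|\mathrm{II}|^2+\Ric(\nu,\nu)$ is invertible. Since $\mathcal{L}$ is the linearisation of the mean curvature of normal graphs, $\mathcal{G}$ is open by the implicit function theorem.

When $n=7$, the set $Z$ above is empty by (F1). So a dense set of metrics admit a smooth boundary $M'$ of mean curvature $\lambda$. We make it non-degenerate by the usual conformal perturbation; compare \cite{CGSST}. Let $t$ be the signed distance to $M'$ and let $\chi$ be a cutoff of small support, equal to $1$ near $0$. Multiply the metric by $e^{2\theta t^2\chi(t)}$. By \eqref{eq:conformal}, $M'$ keeps its mean curvature and $\mathcal{L}$ becomes $\mathcal{L}-2n\theta$. This operator is invertible for all small $\theta\neq0$, so $\mathcal{G}$ is dense.
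\end{proof}

\begin{thebibliography}{CGGM}
\small

\bibitem[Bel]{Bel} C. Bellettini, \emph{Multiplicity-1 minmax minimal hypersurfaces in manifolds with positive Ricci curvature}, arXiv:2004.10112.

\bibitem[BL]{BL} C. Bellettini and K. Leskas, \emph{Smooth approximations for constant-mean-curvature hypersurfaces with isolated singularities}, Adv. Calc. Var. (2025); arXiv:2410.05566.

\bibitem[BMS]{BMS} C. Bellettini and K. Marshall-Stevens, \emph{On isolated singularities and generic regularity of min-max CMC hypersurfaces}, arXiv:2307.10388.

\bibitem[BWi]{BW} C. Bellettini and N. Wickramasekera, \emph{The inhomogeneous Allen--Cahn equation and the existence of prescribed-mean-curvature hypersurfaces}, arXiv:2010.05847.

\bibitem[BWo]{BWo} C. Bellettini and M. Workman, \emph{Embeddedness of min-max CMC hypersurfaces in manifolds with positive Ricci curvature}, arXiv:2212.09605.

\bibitem[CGGM]{CGGM} R. Caju, P. Gaspar, M. A. M. Guaraco and H. Matthiesen, \emph{Ground states of semilinear elliptic equations}, arXiv:2006.10607.

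\bibitem[CG+]{CGSST} R. Caniato, M. Gaudet, L. Sarnataro, F. Schulze and T. Talipov, \emph{Generic existence of a smooth minimal hypersurface under positive Ricci curvature in dimensions 9, 10, and 11}, arXiv:2612.24833.

\bibitem[CLS]{CLS} O. Chodosh, Y. Liokumovich and L. Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, Ars Inven. Anal. (2022); arXiv:2007.11560.

\bibitem[Gua]{Gua} M. A. M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. 108 (2018), 91--133.

\bibitem[HS]{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem[HT]{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

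\bibitem[Jim]{Jim} S. Jimbo, \emph{On a semilinear diffusion equation on a Riemannian manifold and its stable equilibrium solutions}, Proc. Japan Acad. Ser. A 60 (1984), 349--352.

\bibitem[LW]{LW} Y. Li and Z. Wang, \emph{Generic regularity of minimal hypersurfaces in dimension 8}, arXiv:2012.05401.

\bibitem[Mag]{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[Mod85]{Mod85} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem[Mod87]{Mod87} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

\bibitem[Mor]{Mor} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

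\bibitem[Sim83]{Sim83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem[Sim87]{Sim87} L. Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987), 327--335.

\bibitem[Sma]{Smale} N. Smale, \emph{Generic regularity of homologically area minimizing hypersurfaces in eight dimensional manifolds}, Comm. Anal. Geom. 1 (1993), 217--228.

\bibitem[SZ]{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\end{thebibliography}

\end{document}
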